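\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath,amssymb}

\allowdisplaybreaks[1]
\renewcommand*{\bar}{\overline}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Sums of three squares and a Siegel eigenform]{Sums of three squares and a hypergeometric formula for eigenvalues of a Siegel eigenform}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Assuming a conjecture of van Geemen and van Straten, McCarthy and Papanikolas expressed the Hecke eigenvalues of a Siegel cusp form of degree $2$ and level $8$ as values of a finite field ${}_4F_3$. We give a short proof of their theorem. Gauss's formula for sums of three squares replaces the Eichler--Selberg trace formula, and the character sum identities are all proved by changes of variable.
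\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Special values of Greene's finite field hypergeometric functions \cite{G} are often Fourier coefficients of elliptic modular forms. An early example is due to Ahlgren and Ono \cite{AO}, and many others are surveyed in \cite{DM}. McCarthy and Papanikolas \cite{MP} found a relation of this kind for a Siegel modular form of degree $2$. In this paper we give a simpler proof of their result.

Let $p$ be an odd prime. We write $\varepsilon$ and $\phi$ for the trivial and quadratic characters of $\F_p^*$, and we give every character, including $\varepsilon$, the value $0$ at $0$. With $g(\psi):=\sum_{x\in\F_p}\psi(x)e^{2\pi ix/p}$, the hypergeometric function in McCarthy's normalization \cite{McC} is
\begin{multline}\label{def_F}
{}_{n+1}F_n\biggl(\begin{array}{cccc}A_0,&A_1,&\dotsc,&A_n\\ &B_1,&\dotsc,&B_n\end{array}\Big|\;x\biggr)_p\\
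:=\frac1{p-1}\sum_{\psi}\prod_{i=0}^n\frac{g(A_i\psi)}{g(A_i)}\prod_{j=1}^n\frac{g(\bar{B_j\psi})}{g(\bar{B_j})}\,g(\bar\psi)\,\psi\bigl((-1)^{n+1}x\bigr),
\end{multline}
where $\psi$ runs over the characters of $\F_p^*$. We are concerned with the value
\[
\cF(p):={}_4F_3\biggl(\begin{array}{cccc}\phi,&\phi,&\phi,&\phi\\ &\varepsilon,&\varepsilon,&\varepsilon\end{array}\Big|\;{-1}\biggr)_p.
\]

For $Z$ in the Siegel upper half-space of degree $2$, let
\[
\Theta_{abcd}(Z):=\sum_{v\in\Z^2+\frac12(a,b)}\exp\bigl(\pi i\,(vZ\,{}^tv+v\,{}^t(c,d))\bigr).
\]
Van Geemen and van Straten \cite{vGvS} showed that
\[
F_7:=\Theta_{0000}^2\,\Theta_{1000}\,\Theta_{0100}\,\Theta_{0001}\,\Theta_{0011}
\]
is a cuspidal Hecke eigenform of weight $3$ for the principal congruence subgroup $\Gamma(8)$ of $\Sp_4(\Z)$. Let $\lambda(p)$ be its eigenvalue under $T(p)$. Their conjecture about $F_7$ involves the newforms
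\begin{align*}
f_1&=\sum a(n)q^n=\eta(4z)^2\eta(8z)^2,\\
f_2&=\sum b(n)q^n=q+4iq^3+2q^5-8iq^7-7q^9-4iq^{11}-14q^{13}+\cdots
\end{align*}
in $S_2(\Gamma_0(32))$ and $S_3(\Gamma_0(32),(\frac{-4}{\cdot}))$ respectively, where $q=e^{2\pi iz}$ and $\eta$ is Dedekind's function. In the formulation used in \cite{MP}, the conjecture \cite[\S 8.7]{vGvS} says that some translate $F_7|\gamma$, with $\gamma\in\Sp_4(\Z)$, is an eigenform whose Andrianov $L$-function agrees with $L(s,f_1\otimes f_2)$ at all odd primes.

\begin{theorem}[{McCarthy, Papanikolas \cite{MP}}]\label{thm_main}
Assume the conjecture of van Geemen and van Straten for $F_7$, and let $\xi=(\frac{2}{\cdot})$. Then
\[
\cF(p)=\xi(p)\lambda(p)
\]
for every odd prime $p$, and $\lambda(p)=0$ if $p\equiv3\pmod4$.
\end{theorem}

The substance of this theorem is the following unconditional identity, which is also due to them.

\begin{theorem}[{\cite{MP}}]\label{thm_ab}
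For every odd prime $p$ we have $\cF(p)=a(p)b(p)$.
\end{theorem}

We know of two earlier proofs. Both use McCarthy's finite field analogue of a transformation of Whipple \cite[Thm.~1.5]{McC} to pass to a ${}_3F_2$, which must then be identified with $b(p)$. In \cite{MP} this is done by evaluating the Eichler--Selberg trace formula at levels $16$ and $32$ and comparing the result, case by case, with a count of elliptic curves. Allen, Grove, Long and Tu \cite{AGLT1,AGLT2}, whose method covers many other examples, combine formal group laws, supercongruences modulo $p^2$ and the Weil--Deligne bounds.

Our proof uses neither the trace formula nor these $p$-adic and cohomological tools. It rests on an identity which holds for each trace of Frobenius separately. Let $E_t$ be the Legendre curve $y^2=x(x-1)(x-t)$, and put
\[
K_s:=\bigl\{k\in\F_p\setminus\{0,\pm1\}\ \big|\ |E_{k^2}(\F_p)|=p+1-s\bigr\},
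\qquad
\rho(n):=\sum_{\substack{u,v,w\in\Z\\u^2+v^2+w^2=n}}(-1)^{u+v}.
\]
For $p\equiv1\pmod4$, call an integer $s$ \emph{admissible} if $s^2<4p$ and $s\equiv p+1\pmod8$.

\begin{theorem}\label{thm_squares}
If $p\equiv1\pmod4$ and $s$ is admissible, then
\[
\sum_{k\in K_s}\phi(k^3-k)=-\rho\Bigl(\frac{4p-s^2}{16}\Bigr).
\]
\end{theorem}

We will see that $2\cF(p)$ is the product of the zeroth and first moments, in $s$, of the left side. By Jacobi's product formulas, the same moments of the right side are $-a(p)$ and $-2b(p)$. This gives Theorem \ref{thm_ab}.

Apart from textbook facts on elliptic curves and eta-quotients, the proof of Theorem \ref{thm_ab} quotes two results: Gauss's three squares theorem, and Deuring's count of elliptic curves, on which \cite{MP} also relies. Several of the ideas come from earlier work. Sorting Legendre curves by their $2$-power torsion and counting them by class numbers follows \cite{AO2,A,MP}, and we use a $2$-isogeny in the same way as \cite[\S4]{MP}. The eta-quotient formula \eqref{for_f2} for $f_2$ appears in \cite[\S1]{AGLT1}. The passage between class number sums and theta products goes back to Kronecker and Hermite. What we add is the observation that $b(p)$ is a sum of values of $\rho$ which matches the curve count term by term, together with a direct proof of the factorization of $\cF(p)$.

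Section \ref{sec_class} states the theorems of Gauss and Deuring. In Section \ref{sec_theta} we express $a(p)$ and $b(p)$ through $\rho$, and in Section \ref{sec_legendre} we prove what we need about Legendre curves. The three theorems are proved in Section \ref{sec_proofs}, and Section \ref{sec_remarks} contains two remarks.

\section{Class Numbers, Three Squares and Elliptic Curves}\label{sec_class}

For a positive integer $n\equiv0,3\pmod4$, the Hurwitz class number is
\[
H(n):=\sum_{\cO}\frac{2h(\cO)}{|\cO^*|},
\]
where $\cO$ runs over the quadratic orders containing the order of discriminant $-n$, and $h(\cO)$ is the class number of $\cO$. We put $H(n):=0$ if $n\equiv1,2\pmod4$. Let $r_3(n)$ be the number of integer solutions of $u^2+v^2+w^2=n$.

\begin{theorem}[{Gauss \cite[Art.~291]{Ga}; see also \cite[Ch.~4]{Gr}}]\label{thm_Gauss}
For all $n\ge1$ we have $r_3(n)=12H(4n)-24H(n)$.
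\end{theorem}

Suppose $u^2+v^2+w^2=n$. If $n\equiv0,3\pmod4$, then $u,v,w$ have the same parity, so $\rho(n)=r_3(n)$. Otherwise exactly one of $u+v$, $v+w$, $w+u$ is even, so $3\rho(n)=-r_3(n)$ by symmetry. Hence
\begin{equation}\label{for_rho}
\rho(n)=\begin{cases}12H(4n)-24H(n)&\text{if }n\equiv0,3\pmod4,\\
-4H(4n)&\text{if }n\equiv1,2\pmod4.\end{cases}
\end{equation}

\begin{theorem}[{Deuring \cite{De}; see \cite[\S4]{Sc}}]\label{thm_Deuring}
Let $p\ge5$ and $0<|s|<2\sqrt p$, and let $\pi$ be a root of $X^2-sX+p$. The endomorphism ring of an elliptic curve over $\F_p$ with $p+1-s$ points is an order containing $\Z[\pi]$, with $\pi$ acting as Frobenius. Each such order $\cO$ occurs for exactly $h(\cO)$ isomorphism classes over $\F_p$.
\end{theorem}

By the \emph{mass} of a set of isomorphism classes we mean the sum of $2/|\Aut E|$ over the set.

\begin{lemma}\label{lem_mass}
Let $p\equiv1\pmod4$, let $s$ be admissible, and put $N=p+1-s$ and $n=(4p-s^2)/16$.
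\begin{enumerate}
\item The number $n$ is an integer, and $n\equiv0,3\pmod4$ if and only if $16\mid N$.
\item Among the curves over $\F_p$ with $N$ points, those with $E[2]\subseteq E(\F_p)$ have mass $H(4n)$, and those with $E[4]\subseteq E(\F_p)$ have mass $H(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $s=2+4j$. Then $n=N/4-j^2$ with $N/4$ even, which gives (1). For $m=2,4$, we have $E[m]\subseteq E(\F_p)$ if and only if $(\pi-1)/m\in\End E$ \cite[Cor.~III.4.11]{Si}. Now $(\pi-1)/4$ has trace $j$ and norm $N/16$. So $(\pi-1)/2$ generates the order of discriminant $-4n$, while $(\pi-1)/4$ generates the order of discriminant $-n$ if $16\mid N$ and is not integral otherwise. Part (2) now follows from Theorem \ref{thm_Deuring}.
\end{proof}

\section{Theta Series}\label{sec_theta}

Write $\eta_m$ for $\eta(mz)$. The following consequences of Jacobi's triple product are classical \cite[Thm.~1.60]{O}. Here $u$ runs over all integers, and $x$ over all integers congruent to $1$ modulo $4$.
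\begin{equation}\label{for_Jacobi}
\begin{aligned}
\sum_u q^{4u^2}&=\frac{\eta_8^5}{\eta_4^2\eta_{16}^2},&\qquad
\sum_u(-1)^uq^{4u^2}&=\frac{\eta_4^2}{\eta_8},\\
\sum_x q^{x^2}&=\frac{\eta_{16}^2}{\eta_8},&
\sum_x xq^{x^2}&=\eta_8^3.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem_ab}
If $p\equiv3\pmod4$, then $a(p)=0$. If $p\equiv1\pmod4$, then
\[
a(p)=\sum_{s}\rho\Bigl(\frac{4p-s^2}{16}\Bigr),\qquad
2b(p)=\sum_{s}s\,\rho\Bigl(\frac{4p-s^2}{16}\Bigr),
\]
where $s$ runs over the admissible integers.
\end{lemma}

\begin{proof}
We first check that
\begin{equation}\label{for_f2}
f_2=G_1+4iG_3,\qquad\text{where}\quad G_1:=\frac{\eta_8^{12}}{\eta_4^2\eta_{16}^4},\quad G_3:=\eta_4^2\eta_{16}^4.
\end{equation}
Each of $G_1,G_3$ has the form $\prod\eta_m^{e_m}$ with even exponents of sum $6$. In both cases $\sum me_m$ and $\sum(32/m)e_m$ are divisible by $24$, and $\sum\gcd(d,m)^2e_m/m>0$ for all $d\mid32$. By the usual criterion for eta-quotients \cite[Thms.~1.64, 1.65]{O}, both lie in $S_3(\Gamma_0(32),(\frac{-4}{\cdot}))$. As $\Gamma_0(32)$ has index $48$, a nonzero form in this space vanishes at infinity to order at most $3\cdot48/12=12$. So \eqref{for_f2} follows from the expansions
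\[
G_1=q+2q^5-7q^9+O(q^{13}),\qquad G_3=q^3-2q^7-q^{11}+O(q^{15}).
\]

The series $f_1$ and $G_1$ contain only exponents congruent to $1$ modulo $4$, and $G_3$ only exponents congruent to $3$. This proves the first claim, and shows that $b(p)$ is the coefficient of $q^p$ in $G_1$ when $p\equiv1\pmod4$. The first row of \eqref{for_Jacobi} gives
\[
\sum_{n\ge0}\rho(n)q^{4n}=\frac{\eta_4^2\eta_8^3}{\eta_{16}^2},\qquad
\sum_{n\ge0}(-1)^n\rho(n)q^{4n}=\frac{\eta_8^9}{\eta_4^2\eta_{16}^4},
\]
where in the second formula we use $(-1)^{n+u+v}=(-1)^w$. Multiplying these by the two series in the second row of \eqref{for_Jacobi}, we obtain $f_1$ and $G_1$ respectively. Thus
\[
a(p)=\sum\rho(n),\qquad b(p)=\sum(-1)^nx\,\rho(n),
\]
summed over the solutions of $p=x^2+4n$ with $x\equiv1\pmod4$ and $n>0$. For such a solution $p+1\equiv2+4n\pmod8$, so exactly one of $\pm2x$ is admissible, namely $s=2(-1)^nx$. Every admissible $s$ arises exactly once in this way, and $n=(4p-s^2)/16$.
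\end{proof}

\section{Legendre Curves and Their Character Sums}\label{sec_legendre}

Character sums run over $\F_p$ unless otherwise indicated. For $t\in\F_p$ put
\[
P(t):=\sum_x\phi\bigl(x(x-1)(x-t)\bigr),
\]
so that $|E_t(\F_p)|=p+1+P(t)$ for $t\ne0,1$. An affine change of variable gives
\begin{equation}\label{for_affine}
\sum_x\phi\bigl((x-e_1)(x-e_2)(x-e_3)\bigr)=\phi(e_2-e_1)\,P\Bigl(\frac{e_3-e_1}{e_2-e_1}\Bigr)\qquad(e_1\ne e_2).
\end{equation}
From this and the definition we have, for $t\neq0$,
\begin{equation}\label{for_P}
P(1/t)=\phi(t)P(t),\qquad \sum_{xy=t}\phi\bigl((1-x)(1-y)\bigr)=\phi(-1)P(t).
\end{equation}
We also use a substitution familiar from the theory of Jacobsthal sums. If $\psi\ne\varepsilon$ and $e\ne0$, then
\begin{equation}\label{for_sub}
\sum_{u\ne0}\psi\Bigl(u+d+\frac eu\Bigr)=\sum_y\psi(y)\,\phi\bigl((y-d)^2-4e\bigr),
\end{equation}
because $u+d+e/u=y$ has $1+\phi((y-d)^2-4e)$ solutions $u$.

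For the rest of this section let $p\equiv1\pmod4$. For $k\ne0,\pm1$ put
\[
\alpha(k):=\phi(k),\qquad\beta(k):=\phi(1-k^2),
\]
so that $\phi(k^3-k)=\alpha(k)\beta(k)$. Recall that a rational point $(x,y)$ on the curve $E:y^2=(x-e_1)(x-e_2)(x-e_3)$, with distinct $e_i\in\F_p$, lies in $2E(\F_p)$ if and only if all three $x-e_i$ are squares, possibly zero \cite[Thm.~4.2]{Kn}. We call such a point a \emph{double}.

\begin{lemma}\label{lem_torsion}
Let $k\ne0,\pm1$ and $E=E_{k^2}$.
\begin{enumerate}
\item The involution $k\mapsto k':=(1-k)/(1+k)$ preserves each $K_s$ and interchanges $\alpha$ and $\beta$.
\item The order of $E(\F_p)$ is divisible by $8$, and $E[4]\subseteq E(\F_p)$ if and only if $\beta(k)=1$.
\item The order of $E(\F_p)$ is divisible by $16$ if and only if $\alpha(k)=1$ or $\beta(k)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Clearly $\alpha(k')=\beta(k)$. By \eqref{for_sub} and \eqref{for_affine} we have Landen's transformation
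\begin{align*}
P(k^2)&=\sum_{u\ne0}\phi\Bigl(u-1-k^2+\frac{k^2}u\Bigr)\\
&=\sum_y\phi\bigl(y\,(y+(1+k)^2)\,(y+(1-k)^2)\bigr)=P(k'^2).
\end{align*}

(2) The three points of order $2$ are rational. The point $(0,0)$ is always a double, and the other two are doubles exactly when $\beta(k)=1$.

(3) If $\beta(k)=1$ or $\alpha(k)=1$, apply (2) to $k$ or to $k'$. Suppose instead that $\alpha(k)=\beta(k)=-1$. A rational point $(x,y)$ of order $4$ must then be a half of $(0,0)$. Twice this point has abscissa $(x^2-k^2)^2/4y^2$, so $x=\pm k$ is a nonsquare and $(x,y)$ is not a double. Hence the $2$-Sylow subgroup of $E(\F_p)$ is $\Z/2\Z\times\Z/4\Z$.
\end{proof}

\begin{lemma}\label{lem_count}
Let $s$ be admissible and $n=(4p-s^2)/16$. Then $K_s$ has $12H(n)$ elements with $\beta=1$ and $4H(4n)-4H(n)$ elements with $\beta=-1$.
\end{lemma}

\begin{proof}
Let $E:y^2=f(x)$ have $p+1-s$ points, where the monic cubic $f$ splits over $\F_p$. Let $\delta$ be the number of points of order $2$ which are doubles. Since $8\mid p+1-s$, we have $\delta=3$ if $E[4]\subseteq E(\F_p)$ and $\delta=1$ otherwise.

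We count the pairs consisting of an element $k$ and an isomorphism $E_{k^2}\to E$ over $\F_p$. These isomorphisms are the maps $(x,y)\mapsto(u^2x+e_1,u^3y)$, where $(e_1,e_2,e_3)$ is an ordering of the roots of $f$ and
\[
e_2-e_1=u^2,\qquad e_3-e_1=u^2k^2.
\]
The equations have four solutions $(u,k)$ if $(e_1,0)$ is a double, and none otherwise. So there are $8\delta$ pairs, and $E_{k^2}\cong E$ for exactly $4\delta\cdot2/|\Aut E|$ values of $k$. Now sum over $E$, using Lemmas \ref{lem_mass}(2) and \ref{lem_torsion}(2).
\end{proof}

Fix a character $\chi$ of order $4$. Since $-4=(1+\sqrt{-1})^4$, we have $\chi(-4)=1$, that is, $\chi(-1)=\phi(2)$. Since $\chi+\bar\chi=\chi\cdot(1+\phi)$, every function $f$ on $\F_p$ satisfies
\begin{equation}\label{for_quartic}
\sum_y\bigl(\chi(y)+\bar\chi(y)\bigr)f(y)=\sum_k\phi(k)f(k^2).
\end{equation}
Our last lemma relates $P$ to the sum
\[
Q(c):=\sum_r\chi(r-1)\,\bar\chi(r+1)\,\bar\chi(r-c).
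\]
It comes from a quadratic transformation of the kind studied in \cite{G,EG}, which we prove directly.

\begin{lemma}\label{lem_Q}
For every $c\in\F_p$,
\[
\sum_{t+1/t=2c}\phi(t)P(t)P(-t)=2\re\bigl(Q(c)Q(-c)\bigr).
\]
\end{lemma}

\begin{proof}
Let $J:=\sum_y\chi(y)\phi(1-y)$. By \eqref{for_quartic},
\begin{equation}\label{for_J}
J+\bar J=\sum_k\phi(k^3-k)=P(-1).
\end{equation}
We have $P(1)=-1$ and $Q(1)=-\bar\chi(2)$, and putting $r=1-2y$ gives $Q(-1)=\chi(2)J$. So for $c=\pm1$ both sides of the lemma equal $-J-\bar J$.

Now let $c\ne\pm1$ and $m=(c-1)/(c+1)$. Put $r=1+u$, apply \eqref{for_sub}, and replace $y$ by $-(c+1)y$. This gives
\begin{align*}
Q(c)&=\sum_{u\ne0}\bar\chi\Bigl(u+3-c+\frac{2-2c}u\Bigr)
=\sum_y\bar\chi(y)\,\phi\bigl(y^2+2(c-3)y+(c+1)^2\bigr)\\
&=\phi(2)\,\bar\chi(c+1)\sum_y\bar\chi(y)\,\phi\bigl((y+1)^2-4my\bigr).
\end{align*}
The substitution $y\mapsto1/y$ shows that the last sum is real. By \eqref{for_quartic} it therefore equals $\frac12\sum_{k\ne0}\phi(k)\phi((k+1/k)^2-4m)$. Next,
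\[
\sum_{k+1/k=2v}\phi(k)=\phi(2v+2)+\phi(2v-2).
\]
Indeed both sides vanish if $v^2-1$ is a nonsquare, and otherwise $2v\pm2=(k\pm1)^2/k$. The two terms on the right are exchanged by $v\mapsto-v$, so
\begin{equation}\label{for_Q}
Q(c)=\bar\chi(c+1)\sum_v\phi\bigl((v+1)(v^2-m)\bigr).
\end{equation}

If $c^2-1$ is a nonsquare, then $Q(c)Q(-c)$ is a real multiple of $\bar\chi(1-c^2)=\pm i$, and both sides of the lemma are zero. Otherwise $t+1/t=2c$ has two solutions $t$. For either of them, $c+1=(1+t)^2/2t$ and $m=w^2$ with $w=(1-t)/(1+t)$. Applying \eqref{for_affine} to \eqref{for_Q} with $(e_1,e_2,e_3)=(-1,w,-w)$, we get
\[
Q(c)=\phi(2)\chi(2t)P(t).
\]
The same formula holds for $-c$ and $-t$. Hence $Q(c)Q(-c)=\phi(t)P(t)P(-t)$ for both solutions, as required.
\end{proof}

\section{Proofs}\label{sec_proofs}

\begin{proof}[Proof of Theorem \ref{thm_squares}]
Let $n=(4p-s^2)/16$. We combine Lemmas \ref{lem_mass}(1), \ref{lem_torsion} and \ref{lem_count}. If $n\equiv1,2\pmod4$, then $\alpha=\beta=-1$ on $K_s$ and $H(n)=0$, so
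\[
\sum_{K_s}\alpha\beta=|K_s|=4H(4n).
\]
If $n\equiv0,3\pmod4$, then $(1-\alpha)(1-\beta)=0$ on $K_s$. As $\alpha$ and $\beta$ have the same sum over $K_s$,
\begin{align*}
\sum_{K_s}\alpha\beta=\sum_{K_s}(2\beta-1)&=12H(n)-3\bigl(4H(4n)-4H(n)\bigr)\\
&=24H(n)-12H(4n).
\end{align*}
In both cases the result is $-\rho(n)$, by \eqref{for_rho}.
\end{proof}

The factorization below is equivalent to the case of Whipple's transformation used in \cite{MP}.

\begin{prop}\label{prop_factor}
If $p\equiv3\pmod4$, then $\cF(p)=0$. If $p\equiv1\pmod4$, then $\cF(p)=\frac12M_0M_1$, where
\[
M_0:=\sum_k\phi(k^3-k),\qquad M_1:=-\sum_k\phi(k^3-k)P(k^2).
\]
\end{prop}

\begin{proof}
The relation between Gauss and Jacobi sums, followed by the substitution $u=1/(1-x)$, gives
\begin{equation}\label{for_GJ}
\frac{g(A\psi)g(\bar\psi)}{g(A)}=\sum_uA\psi(u)\,\bar\psi(1-u)=\sum_x\bar A(1-x)\,\bar\psi(-x)
\end{equation}
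for all characters $\psi$ and $A\neq\varepsilon$. Insert this in \eqref{def_F} with $A=\phi$. Using $g(\varepsilon)=-1$, orthogonality and \eqref{for_P}, we find
\[
\cF(p)=-\sum_{x_1x_2x_3x_4=-1}\ \prod_{i=1}^4\phi(1-x_i)=-\sum_t\phi(t)P(t)P(-t),
\]
where the terms were grouped by $x_1x_2=1/t$ and $x_3x_4=-t$. If $p\equiv3\pmod4$, the last summand is an odd function of $t$, so $\cF(p)=0$.

Let $p\equiv1\pmod4$. By Lemma \ref{lem_Q}, $\cF(p)=-2\re\sum_cQ(c)Q(-c)$. We expand both factors and sum over $c$ first, using
\[
\sum_c\bar\chi(r-c)\,\bar\chi(r'+c)=\phi(r+r')\sum_u\bar\chi\bigl(u(1-u)\bigr)=\phi\bigl(2(r+r')\bigr)\bar J.
\]
For the first equality put $r-c=(r+r')u$; both sides vanish if $r+r'=0$. The second holds because $4u(1-u)=y$ has $1+\phi(1-y)$ solutions. Now put $x=(r-1)/(r+1)$ and $y=(r'-1)/(r'+1)$, so that $r+r'=2(1-xy)/((1-x)(1-y))$. By \eqref{for_P},
\[
\sum_cQ(c)Q(-c)=\bar J\sum_{x,y}\chi(xy)\,\phi(1-xy)\,\phi\bigl((1-x)(1-y)\bigr)=\bar JS,
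\]
where
\begin{equation}\label{def_S}
S:=\sum_t\chi(t)\phi(1-t)P(t).
\end{equation}
The substitution $t\mapsto1/t$ shows that $S$ is real, so $2S=-M_1$ by \eqref{for_quartic}. With \eqref{for_J} we obtain $\cF(p)=-(J+\bar J)S=\frac12M_0M_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_ab}]
If $p\equiv3\pmod4$, both sides vanish by Lemma \ref{lem_ab} and Proposition \ref{prop_factor}. Let $p\equiv1\pmod4$. By Hasse's bound and Lemma \ref{lem_torsion}(2), the sets $K_s$ with $s$ admissible partition $\F_p\setminus\{0,\pm1\}$, and $-P(k^2)=s$ on $K_s$. So Theorem \ref{thm_squares} and Lemma \ref{lem_ab} give
\[
M_0=-a(p),\qquad M_1=-2b(p).
\]
Proposition \ref{prop_factor} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $\gamma$ be as in the conjecture. Comparing the coefficients of $p^{-s}$ in the two $L$-functions shows that $T(p)$ has eigenvalue $a(p)b(p)$ on $F_7|\gamma$. By Theorem \ref{thm_ab} this eigenvalue is $\cF(p)$. It remains to pass from $F_7|\gamma$ to $F_7$.

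Let $D=\operatorname{diag}(1,1,p,p)$, and let $\Delta$ be the set of integral symplectic similitudes of multiplier $p$ which are congruent to $D$ modulo $8$. Up to a normalizing constant, $T(p)F$ is the sum of $F|M$ over $M\in\Gamma(8)\backslash\Delta$ \cite{Ev}. Choose $\gamma_p\in\Sp_4(\Z)$, depending only on $p$ modulo $8$, which lifts $D^{-1}\gamma D\in\Sp_4(\Z/8\Z)$. Since $\Gamma(8)$ is normal, $M\mapsto\gamma M\gamma_p^{-1}$ permutes $\Gamma(8)\backslash\Delta$. Hence $T(p)(F_7|\gamma)=(T(p)F_7)|\gamma_p$, that is,
\begin{equation}\label{for_twist}
\cF(p)\,F_7|\gamma=\lambda(p)\,F_7|\gamma_p.
\end{equation}

If $p\equiv3\pmod4$, then $\cF(p)=0$, and so $\lambda(p)=0$. If $p\equiv1\pmod8$, we may take $\gamma_p=\gamma$, and so $\cF(p)=\lambda(p)$. In the remaining case we fix the sign, as in \cite{MP}, from the eigenvalue $\lambda(5)=4$ computed in \cite[\S\S7--8]{vGvS}. Since $\cF(5)=a(5)b(5)=-4$, equation \eqref{for_twist} gives $F_7|\gamma_5=-F_7|\gamma$. Therefore $\cF(p)=-\lambda(p)$ for all $p\equiv5\pmod8$. In every case $\cF(p)=\xi(p)\lambda(p)$.
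\end{proof}

\section{Closing Remarks}\label{sec_remarks}

The argument is easy to follow by hand for $p=13$. The admissible integers are $6$ and $-2$, with $K_6=\{\pm5\}$ and $K_{-2}=\{\pm2,\pm3,\pm4,\pm6\}$. The sums of $\phi(k^3-k)$ over these sets are $2=-\rho(1)$ and $-8=-\rho(3)$. Thus $M_0=-6$, $M_1=28$ and $\cF(13)=-84$, in agreement with $a(13)=6$ and $b(13)=-14$.

We did not need the ${}_3F_2$ evaluation of \cite{MP}, but it follows from the same computation. For $p\equiv1\pmod4$, equations \eqref{for_GJ} and \eqref{for_P} give
\[
{}_3F_2\biggl(\begin{array}{ccc}\chi,&\phi,&\phi\\ &\varepsilon,&\varepsilon\end{array}\Big|\;1\biggr)_p
=\sum_{t\ne0,1}\chi\Bigl(\frac t{t-1}\Bigr)P(t).
\]
By \eqref{for_affine} we have $P(t/(t-1))=\phi(1-t)P(t)$. The substitution $t\mapsto t/(t-1)$ therefore turns the right side into the sum $S$ of \eqref{def_S}, and $S=-M_1/2=b(p)$.

\end{document}
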